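\documentclass[10pt, a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\South}{{\bm{s}}}
\newcommand{\North}{{\bm{n}}}
\newcommand{\wOne}{{\bm{w}_1}}
\newcommand{\wTwo}{{\bm{w}_2}}

\title{Zero-sum cycles in flexible polyhedra\\ via Monsky's coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 We give a short proof of a theorem of Gallet, Grasegger, Legersk\'y, and Schicho:
 in a flexible polyhedron with triangular faces, every edge whose dihedral angle varies
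 lies on an induced cycle for which some signed sum of the edge lengths vanishes.
 The proof looks at a single position of the polyhedron in~$\R^3$.
 We color its vertices by means of a non-archimedean absolute value,
 as in Monsky's theorem on dissections of a square,
 and find the cycle by a parity argument.
\end{abstract}

\section*{Introduction}

A polyhedron is flexible if it can change its shape while each of its faces moves rigidly.
Convex polyhedra cannot do so, by a theorem of Cauchy,
but Bricard~\cite{Bricard} found self-intersecting octahedra that can,
and Connelly~\cite{Connelly77} found an embedded example.
It is natural to ask what flexibility implies about the lengths of the edges.

For octahedra~\cite{Lebesgue}, and more generally for suspensions~\cite{Connelly74, Mikhalev},
it forces a signed sum of the lengths along an equator to vanish.
For oriented polyhedra, the work of Gaifullin and Ignashchenko~\cite{GI}
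and of Alexandrov~\cite{Alexandrov} shows that the length of an edge with varying dihedral angle
is a rational linear combination of the other lengths.
Gallet, Grasegger, Legersk\'y, and Schicho~\cite[Theorem~2.2]{GGLS} proved a common generalization,
which allows any topology and any self-intersections.
The purpose of this note is to give a simpler proof of their result (Theorem~\ref{theorem:main} below).

\begin{theoremnonum}
 Let $\{\wOne,\wTwo,\South\}$ and $\{\wOne,\wTwo,\North\}$ be two faces of a triangular polyhedron,
 and suppose that the dihedral angle between them varies during a flex.
 Then the edge $\{\wOne,\wTwo\}$ lies on an induced cycle that avoids $\South$ and~$\North$
 and whose edge lengths, taken with suitable signs, add up to zero.
\end{theoremnonum}

Here is the idea. Put the edge $\{\wOne,\wTwo\}$ on the $z$-axis.
If a whole cycle lay on this axis, its edge lengths would be differences of $z$-coordinates up to sign,
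and these cancel.
It is enough for the cycle to lie \emph{close} to the axis,
provided closeness is measured by a non-archimedean absolute value
that is trivial on a field containing the edge lengths:
in that field, the only small number is zero.
We stop the flex when the cosine of the dihedral angle is transcendental over the field.
The absolute value can then be chosen so that $\South$ and~$\North$ are far from the axis in two different ways.
Thus there are three kinds of vertices.
A scalar product shows that no face contains all three,
and parity yields a cycle close to the axis.

The outline of coloring the vertices red, blue, and gold, excluding three-colored faces,
and telescoping along a shortest red cycle is that of~\cite{GGLS},
which contains the only earlier proof known to us.
There, the colors come from a point at infinity of the variety of complex realizations,
compactified in a product of projective quadrics.
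One has to extend the distance to the quadric and study where it is infinite or undefined.
Moreover, being red does not yet make a cycle zero-sum:
a tangency condition has to be carried along a strip of triangles, using a red and a blue walk.
None of these steps is needed here, because we use a different coloring,
which is defined on~$\R^3$ itself and for which \emph{every} red cycle is zero-sum.
Up to the treatment of ties, it is Monsky's coloring of the plane~\cite{Monsky},
applied to the coordinates $x \pm iy$;
our parity argument, like his, is of Sperner type.
Valuations, in the form of places, were used for flexible polyhedra by Connelly, Sabitov, and Walz~\cite{CSW},
and valuations of $x \pm iy$ were used for flexible graphs in the plane
by Grasegger, Legersk\'y, and Schicho~\cite{GLS}.
The only result we import is the textbook fact that absolute values extend to algebraic field extensions.

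The note has two sections.
Section~\ref{section:coloring} defines the coloring of space and proves its two properties.
Section~\ref{section:cycles} applies them to a flexible polyhedron.

\section{The coloring of space}
\label{section:coloring}

We split $\R^3$ into three color classes (Definition~\ref{definition:coloring}).
For figures whose side lengths lie in a given field, we show that
no triangle has all three colors (Lemma~\ref{lemma:triangle})
and that red polygons have a vanishing signed sum of side lengths (Lemma~\ref{lemma:polygon}).

\begin{definition}
 A \emph{non-archimedean absolute value} on a field~$F$ is a map $|\cdot| \colon F \to \R_{\geq 0}$
 that vanishes exactly at~$0$ and satisfies
 \[
  |\alpha\beta| = |\alpha|\,|\beta| \,, \qquad |\alpha + \beta| \leq \max\{|\alpha|, |\beta|\} \,.
 \]
 It is \emph{trivial} on a subfield~$K$ if $|\alpha| = 1$ for all nonzero $\alpha \in K$.
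\end{definition}

The axioms imply that $|\alpha \pm \beta| = |\alpha|$ whenever $|\beta| < |\alpha|$.
The following lemma is standard.

\begin{lemma}
\label{lemma:existence}
 If $\tau \in \C$ is transcendental over a subfield $K \subset \R$,
 then $\C$ has a non-archimedean absolute value that is trivial on~$K$ and satisfies $|\tau| > 1$.
\end{lemma}
\begin{proof}
 Complete $\tau$ to a transcendence basis $\{\tau\} \sqcup T$ of~$\C$ over~$K$.
 For nonzero polynomials $P, Q$ over~$K(T)$, set $|P(\tau)/Q(\tau)| := 2^{\deg P - \deg Q}$.
 This defines an absolute value with the required properties on~$K(T)(\tau)$, over which $\C$ is algebraic.
 Every non-archimedean absolute value on a field extends to any algebraic extension
 \cite[Chapter~II, Theorem~4.8 and~\S8]{Neukirch}.
\end{proof}

In the rest of this section, $K$ is a subfield of~$\R$
and $|\cdot|$ is a non-archimedean absolute value on~$\C$ that is trivial on~$K$.
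The symbol $|\cdot|$ never denotes the usual modulus,
and complex conjugates may have different absolute values.
The Euclidean norm and scalar product of~$\R^3$ are written $\|\cdot\|$ and $\langle \cdot, \cdot \rangle$.
For $p = (x,y,z) \in \R^3$, put $p_+ := x + iy$, $p_- := x - iy$, and $p_z := z$. Then
\begin{equation}
\label{equation:metric}
\tag{$\ast$}
 \|p\|^2 = p_+ p_- + p_z^2 \,, \qquad
 2\langle p, q \rangle = p_+ q_- + p_- q_+ + 2 p_z q_z \,.
\end{equation}

\begin{definition}
\label{definition:coloring}
 A point $p \in \R^3$ is
 \[
 \begin{cases}
  \text{\emph{red}}  & \text{if } |p_+| \leq 1 \text{ and } |p_-| < 1 \,, \\
  \text{\emph{blue}} & \text{if } |p_+| > 1 \text{ and } |p_+| > |p_-| \,, \\
  \text{\emph{gold}} & \text{if } |p_-| \geq 1 \text{ and } |p_-| \geq |p_+| \,.
 \end{cases}
 \]
\end{definition}

Each point has exactly one color:
it is gold, red, or blue according to whether the maximum of the list $|p_-|,\, 1,\, |p_+|$
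is first attained in the first, second, or third place.

\begin{lemma}
\label{lemma:triangle}
 Three points whose mutual distances lie in~$K$ cannot have three different colors.
\end{lemma}
\begin{proof}
 Suppose that the points are $a$ (red), $b$ (blue), and $c$ (gold).
 Put $p := b - a$ and $q := c - a$, and let $B := |b_+| > 1$ and $C := |c_-| \geq 1$.
 Since $|a_+| \leq 1$ and $|a_-| < 1$, we have
 \[
  |p_+| = B \,, \quad |p_-| < B \,, \qquad\quad |q_-| = C \,, \quad |q_+| \leq C \,.
 \]
 As $\|p\|$ and $\|q\|$ lie in~$K$, the first identity in~\eqref{equation:metric} gives
 \[
  |p_z|^2 \leq \max\{1, |p_+ p_-|\} < B^2 \,, \qquad
  |q_z|^2 \leq \max\{1, |q_+ q_-|\} \leq C^2 \,.
 \]
 So in the second identity the term $p_+ q_-$ has absolute value~$BC$,
 and the other two terms have smaller absolute value.
 Hence $|2\langle p, q \rangle| = BC > 1$.
 This is impossible, because $2\langle p, q \rangle = \|p\|^2 + \|q\|^2 - \|p - q\|^2$ lies in~$K$.
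\end{proof}

\begin{lemma}
\label{lemma:polygon}
 Let $a_1, \dotsc, a_k, a_{k+1} = a_1$ be red points such that the distances
 $\lambda_j := \|a_{j+1} - a_j\|$ lie in~$K$.
 Then $\sum_{j=1}^k \eta_j \lambda_j = 0$ for some signs $\eta_j \in \{1, -1\}$.
\end{lemma}
\begin{proof}
 Let $h_j$ be the $z$-coordinate of $p := a_{j+1} - a_j$.
 Both points are red, so $|p_+| \leq 1$ and $|p_-| < 1$. By~\eqref{equation:metric},
 \[
  |\lambda_j - h_j| \, |\lambda_j + h_j| = |p_+ p_-| < 1 \,,
 \]
 and therefore $|\eta_j \lambda_j - h_j| < 1$ for some sign~$\eta_j$.
 Since $\sum_j h_j = 0$, we obtain
 \[
  \Bigl| \sum_j \eta_j \lambda_j \Bigr| = \Bigl| \sum_j (\eta_j \lambda_j - h_j) \Bigr| < 1 \,.
 \]
 The only element of~$K$ of absolute value less than~$1$ is zero.
\end{proof}

\section{Parity and zero-sum cycles}
\label{section:cycles}

We now prove the theorem, in the setting of~\cite{GGLS}.

\begin{definition}
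 A \emph{triangular polyhedron} is a finite abstract simplicial complex of dimension two
 with exactly two faces at each edge. Let $G = (V,E)$ be its graph of vertices and edges.
 A \emph{realization} is a map $V \to \R^3$ that gives every edge a positive length.
 A \emph{flex} is a continuous family $(\rho_t)_{t \in [0,1)}$ of pairwise non-congruent realizations
 in which each edge~$e$ has a constant length~$\lambda_e$.
 A cycle of~$G$ is \emph{induced} if it has no chord in~$G$.
 It is \emph{zero-sum} if $\sum_e \eta_e \lambda_e = 0$ for some signs $\eta_e \in \{1,-1\}$,
 where $e$ runs over its edges.
\end{definition}

A face is \emph{degenerate} if its vertices are collinear; this depends only on its edge lengths.
The dihedral angle at an edge, which we take in~$[0,\pi]$,
is defined when the two faces at that edge are non-degenerate.
As in~\cite{GGLS}, the hypothesis below thus includes that the two named faces are non-degenerate.
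The other faces may be degenerate.

\begin{theorem}
\label{theorem:main}
 Let $\{\wOne,\wTwo,\South\}$ and $\{\wOne,\wTwo,\North\}$ be the two faces
 at an edge $\{\wOne,\wTwo\}$ of a triangular polyhedron.
 Suppose that the dihedral angle~$\theta(t)$ between them is not constant along a flex~$(\rho_t)$.
 Then $G$ has an induced zero-sum cycle that contains the edge $\{\wOne,\wTwo\}$
 and avoids $\South$ and~$\North$.
\end{theorem}

We begin by choosing one position of the polyhedron.
The distances $r_\South, r_\North > 0$ of $\South$ and~$\North$ from the line through $\wOne$ and~$\wTwo$
are constant along the flex.
Let $K \subset \R$ be the field generated by $r_\South$, $r_\North$,
and the distances between vertices at time~$0$; it contains all the edge lengths.
As $K$ is countable, only countably many complex numbers are algebraic over it.
As $\theta$ is continuous and not constant, $e^{i\theta(t)}$ takes uncountably many values.
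So we can fix a time~$t$ at which $\tau := e^{i\theta(t)}$ is transcendental over~$K$,
and then an absolute value as in Lemma~\ref{lemma:existence}.

Compose $\rho_t$ with an isometry to get a realization~$\rho$
in which $\wOne$ and~$\wTwo$ lie on the $z$-axis and
\[
 \rho(\North)_+ = \rho(\North)_- = r_\North \,, \qquad
 \rho(\South)_+ = r_\South \, \tau \,, \qquad
 \rho(\South)_- = r_\South \, \tau^{-1} \,.
\]
Give each vertex~$v$ the color of the point~$\rho(v)$.
Since $|r_\South| = |r_\North| = 1 < |\tau|$,
\[
 \wOne \text{ and } \wTwo \text{ are red}, \qquad \South \text{ is blue}, \qquad \North \text{ is gold}.
\]
Call a face \emph{marked} if it has a blue vertex,
and let $H$ be the subgraph of~$G$ formed by the edges that lie in exactly one marked face.

\begin{lemma}
\label{lemma:cycle}
 The graph~$H$ has a cycle through $\{\wOne,\wTwo\}$ all of whose vertices are red.
\end{lemma}
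\begin{proof}
 Each edge lies in two faces, so $H$ is the sum modulo~$2$ of the boundaries of the marked faces.
 Hence all degrees in~$H$ are even, and so every edge of~$H$ lies on a cycle of~$H$.
 This applies to $\{\wOne,\wTwo\}$, since $\{\wOne,\wTwo,\South\}$ is marked and $\{\wOne,\wTwo,\North\}$ is not.

 An edge of~$H$ has no blue end, because it lies in an unmarked face.
 It also lies in a face with a blue vertex,
 so by Lemma~\ref{lemma:triangle} it does not join a red vertex to a gold one.
 Its ends therefore have the same color, and a cycle of~$H$ through~$\wOne$ is entirely red.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
 By Lemma~\ref{lemma:cycle}, the edge $\{\wOne,\wTwo\}$ lies on a red cycle of~$G$. Take a shortest one.
 It is induced, since a chord would split it into two shorter red cycles,
 one of which contains $\{\wOne,\wTwo\}$.
 It avoids $\South$ and~$\North$, which are not red.
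 It is zero-sum by Lemma~\ref{lemma:polygon}.
\end{proof}

In a sequel, Gallet, Grasegger, Legersk\'y, and Schicho extend their theorem to non-triangular faces.
Their main step is the following variant \cite[Proposition~2.1]{GGLS2},
in which the cycle need not be induced, and which they obtain by flipping edges of the triangulation.
The cycle of Lemma~\ref{lemma:cycle} already has the required property.

\begin{proposition}
 In the situation of Theorem~\ref{theorem:main}, suppose that no face is degenerate.
 Then $\{\wOne,\wTwo\}$ lies on a zero-sum cycle all of whose edges have non-constant dihedral angle.
\end{proposition}
\begin{proof}
 The cycle of Lemma~\ref{lemma:cycle} is zero-sum by Lemma~\ref{lemma:polygon}.
 Each of its edges $\{a,a'\}$ lies in two faces $\{a,a',b\}$ and $\{a,a',c\}$, where $b$ is blue and $c$ is not.
 If $c$ were red, the triangle $\{a,a',c\}$ would be zero-sum by Lemma~\ref{lemma:polygon}, hence degenerate.
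 So $c$ is gold.
 Lemma~\ref{lemma:triangle}, applied to $\rho(a), \rho(b), \rho(c)$,
 shows that $\|\rho(b) - \rho(c)\| \notin K$.
 This distance thus differs from its value at time~$0$, and so does the dihedral angle at~$\{a,a'\}$.
\end{proof}

\end{document}
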